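# Holomorphic torsion and geometric zeta functions for compact quotients of flag domains

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Ray and Singer [R-S] attached to a Hermitian holomorphic vector bundle on a compact Hermitian manifold its holomorphic torsion $\tau$. In terms of the zeta-regularized determinants of the Dolbeault Laplacians,
$$\tau^2=\prod_q\bigl(\det{}'\,\square^{q}\bigr)^{(-1)^{q+1}q}.$$
For hyperbolic Riemann surfaces they related $\tau$ to Selberg's zeta function, and Fried [F] did the same for compact ball quotients. For Hermitian locally symmetric manifolds of any rank with neat fundamental group, Deitmar [D] gave a formula in terms of generalized Selberg zeta functions. Moscovici and Stanton built a zeta function whose coefficients are holomorphic fixed point numbers at the boundary of the symmetric domain, and found the torsion in its leading coefficient at zero [M-S, Theorem 9.1]. They assume that the group has a single class of cuspidal maximal parabolic subgroups, that the coefficient bundle has regular parameter, and that an *Ansatz* on restrictions of $K$-modules holds. All these results use the fact that the Dolbeault Laplacian of a Hermitian symmetric space is a Casimir operator.

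The definition of $\tau$ does not even require a Kähler metric. We prove the theorem of Moscovici and Stanton, without their three assumptions, for all the locally homogeneous complex manifolds of Griffiths and Schmid [G-S].

Let $G$ be a connected noncompact linear semisimple group with a compact Cartan subgroup $T$. Let $L\supset T$ be a compact subgroup which is the centralizer of a torus, and give $G/L$ any invariant complex structure. For a torsion-free cocompact lattice $\Gamma\subset G$ put
$$X=\Gamma\backslash G/L .$$
The Hermitian symmetric case is that of a maximal compact $L$. Other examples are compact quotients of period domains, and twistor spaces of hyperbolic manifolds of even dimension. In general $X$ carries no Kähler metric [C-T].

Let $\mathbb V$ be the holomorphic bundle defined by an irreducible representation $V$ of $L$ with highest weight $\lambda$. Let $\mathbb F$ be the flat bundle of a finite-dimensional unitary representation $\varphi$ of $\Gamma$. Each noncompact positive root $\alpha$ singles out a family of closed geodesics and defines a function
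$$Z_\alpha(s)=\exp\Bigl(-\sum_{[\gamma]\ne1}\operatorname{Tr}\varphi(\gamma)\,\chi_\alpha(\gamma)\,e^{-s\ell_\gamma}\Bigr),$$
whose coefficients $\chi_\alpha(\gamma)$ are the fixed point numbers (2.1). We set $Z_{\mathbb V,\mathbb F}=\prod_\alpha Z_\alpha$.

The main result (Theorem 7.1) states that every $Z_\alpha$ is meromorphic on $\mathbb C$ and that, as $s\to0$,
$$Z_{\mathbb V,\mathbb F}(s)\sim\pm\, C^{\operatorname{vol}(X)\operatorname{rank}\mathbb F}\prod_{c_\alpha\neq0}|2c_\alpha|^{\kappa_\alpha}\cdot\bigl(\tau(X,\mathbb V\otimes\mathbb F)\,\mathcal R\bigr)^2\,s^{\kappa}.$$
Here $c_\alpha=\langle\lambda+\rho,\alpha\rangle/\|\alpha\|$, $\kappa_\alpha$ is the order of $Z_\alpha$ at $0$, $\kappa=\sum\kappa_\alpha$, and $C$ is independent of $\Gamma$ and $\varphi$. The regulator $\mathcal R$ compares harmonic forms on $X$ with harmonic spinors on the underlying locally symmetric space. It equals $1$ in the Hermitian symmetric case and in the acyclic case. When $\lambda+\rho$ is regular, $\kappa$ is an explicit combination of Hodge numbers. If moreover $\langle\lambda+\rho,\alpha^\vee\rangle\ne\pm1$ for all noncompact $\alpha$, then for flat bundles of equal rank (Corollary 7.2)
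$$\frac{Z_{\mathbb V,\mathbb F_1}}{Z_{\mathbb V,\mathbb F_2}}(0)=\pm\Bigl(\frac{\tau(X,\mathbb V\otimes\mathbb F_1)}{\tau(X,\mathbb V\otimes\mathbb F_2)}\Bigr)^2 .$$

The new difficulty is that, outside the symmetric case, each representation of $G$ contributes infinitely many eigenvalues of $\square$, for which we have no formula. We therefore factor the torsion over the representations of $G$ and study the factors on nonunitary induced families. There they have the same zeros and poles as the factors of an explicit Casimir determinant. The trace Paley–Wiener theorem then shows that the two global determinants differ only by a volume term (Theorem 6.2).

Several of the tools come from earlier work. Torsion for non-selfadjoint Laplacians is due to Cappell and Miller [C-M]. Delorme [De] used the trace Paley–Wiener theorem to study multiplicities. We compute orbital integrals by Bismut's formula, as Shen [Sh] did for real torsion and as is suggested in [M-S], and we continue $Z_\alpha$ by a determinant formula of the kind found in [B-O]. For neat lattices, Deitmar [D] continued closely related zeta functions by another method. On compact flag manifolds the torsion was computed by Kaiser and Köhler [Ka-K]. For twistor spaces, a comparison with determinants on the base was proposed by Köhler and Weingart [K-W].

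§1 contains the algebra, and §2 defines the zeta function and the regulator. §§3–4 express $Z_\alpha$ by a Casimir determinant, and §§5–6 do the same for the torsion. The two are combined in §7. An example and a comparison with [M-S] follow in §8.

## §1 Lie-theoretical preliminaries

Choose a maximal compact subgroup $K\supset L$, with Cartan involution $\theta$ and decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Choose an invariant form $B$ which is negative on $\mathfrak k$ and positive on $\mathfrak p$. All metrics and volumes come from $-B(\cdot,\theta\cdot)$. The Casimir operators $\Omega,\Omega_K$ and the inner product on weights come from $B$.

The holomorphic tangent space of $G/L$ is the nilradical $\mathfrak u=\mathfrak u_k\oplus\mathfrak u_p$ of a parabolic subalgebra with Levi factor $\mathfrak l_{\mathbb C}$. Fix a positive system $\Delta^+=\Delta_c^+\sqcup\Delta_n^+$ containing the roots of $\mathfrak u$, with half-sum $\rho=\rho_c+\rho_n$. Since $L$ is compact, the roots of $\mathfrak u_p$ are all of $\Delta_n^+$. Put
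$$\Lambda=\lambda+\rho,\qquad \hat\alpha=\alpha/\|\alpha\|,\qquad c_\alpha=\langle\Lambda,\hat\alpha\rangle,\qquad Q=\|\Lambda\|^2-\|\rho\|^2-\Omega .$$
Write $L^2(\Gamma\backslash G;\varphi)=\bigoplus m(\pi)\pi$ and
$$v=\operatorname{vol}(\Gamma\backslash G/T)\operatorname{rank}\mathbb F .$$
We call a quantity *local* if it is $v$ times a constant independent of $\Gamma$ and $\varphi$.

### 1.1. The Dolbeault complex

By a representation $\pi$ we mean the space of smooth vectors of an admissible Hilbert representation of finite length. By the Casselman–Wallach theorem [W, Ch. 11], these form a category equivalent to that of Harish-Chandra modules. Identifying $\bar{\mathfrak u}^*$ with $\mathfrak u$, set
$$C^q(\pi)=[\pi\otimes\wedge^q\mathfrak u\otimes V]^L .$$
Let $d$ be $\sqrt2$ times the differential of $\bar{\mathfrak u}$-cohomology. Let $d^*$ be its formal adjoint, computed with $Y^*=-Y$ for $Y\in\mathfrak g$, and put $\square=dd^*+d^*d$. Applied to $C^\infty(\Gamma\backslash G;\varphi)$, this gives the Dolbeault complex of $\mathbb V\otimes\mathbb F$, with $d=\sqrt2\,\bar\partial$. We define $\tau$ with this $\square$, whose principal symbol is $\|\xi\|^2$.

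For the bigrading by $\wedge^i\mathfrak u_k\otimes\wedge^j\mathfrak u_p$ we have $d=d_k+d_p+d_2$, with bidegrees $(1,0)$, $(0,1)$, $(-1,2)$. Only $d_p$ involves the action of $\mathfrak p$. Let $N$, $N_p$, $J$ act by $i+j$, $j$, $(-1)^i$, and put
$$\delta=Jd^*J,\qquad D=d+\delta,\qquad D_p=d_p+d_p^*,\qquad D_k=D-D_p .$$
The splitting $D=D_p+D_k$ is that of [H-P-R].

**Lemma 1.1.** *One has $D^2=d\delta+\delta d=Q$. The space $\mathcal K(\pi)=\ker D_k$ is finite-dimensional, $D$-stable, and exact in $\pi$. If $Q=0$ on $\pi$, its inclusion in $C(\pi)$ is a quasi-isomorphism for $D$.*

*Proof.* The operator $\delta$ is the adjoint of $d$ for the indefinite form $B(Z,\bar Z')$ on $\mathfrak u$. So the first assertion is Kostant's formula [Ko, Theorem 5.7].

As $D_p$ commutes and $D_k$ anticommutes with $J$, it follows that $D_pD_k+D_kD_p=0$ and $D_p^2+D_k^2=Q$. Now $D_p$ is the Dirac operator on $\pi\otimes S$, where $S=\wedge\mathfrak u_p\otimes\mathbb C_{-\rho_n}$ is the spin module. Parthasarathy's formula [P] gives
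$$-D_k^2=\Omega_K|_{\pi\otimes S}+\|\rho_c\|^2-\|\Lambda\|^2 .$$
The operator $D_k$ involves only $\mathfrak k$ and is skew-adjoint, so $\ker D_k=\ker D_k^2$. By the last formula this space is finite-dimensional and exact in $\pi$, and $D_k^2$ is invertible on a $D$-stable complement. Finally, $DD_k+D_kD=2D_k^2$. ∎

The next lemma is a form of the homological perturbation lemma.

**Lemma 1.2.** *Suppose $Q$ is a scalar on $\pi$. Let $P$ be a projection of finite rank on $C=C(\pi)$ which commutes with $d,d^*,N$, and suppose $\square$ is invertible on $\ker P$. Put*
$$R=d^*\square^{-1}(1-P),\qquad p=P(1+\delta R)^{-1},\qquad D_P=pD|_{PC}.$$
*Then $pD=D_Pp$, $D_P^2=Q$, and $D_P-d$ lowers degrees. If $Q=0$, then $p$ is a quasi-isomorphism.*

*Proof.* We have $dR+Rd=1-P$, $R^2=0$ and $RdR=R$, so $\ker P=\operatorname{im}R\oplus\operatorname{im}dR$. The operator $1+\delta R$ is unipotent. It is the identity on $PC$ and on $\operatorname{im}R$, and $(1+\delta R)dR=DR$. Hence $p$ is a projection onto $PC$ with kernel $\operatorname{im}R\oplus D(\operatorname{im}R)$, and $D$ is injective on $\operatorname{im}R$. This kernel is $D$-stable because $D^2$ is a scalar, and it is acyclic if $D^2=0$. Lastly, $D_P=d+p\delta$. ∎

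We shall use the cone
$$\mathcal W(\pi)=PC(\pi)\oplus\mathcal K(\pi)[1],\qquad D_{\mathcal W}(x,y)=(D_Px+py,\,-Dy),\tag{1.1}$$
where $[1]$ reverses parity. It satisfies $D_{\mathcal W}^2=Q$, and it is acyclic when $Q=0$.

### 1.2. A finite model

For $\alpha\in\Delta_n^+$ define a virtual $K$-module $E_\alpha$ by Weyl's formula:
$$\operatorname{ch}E_\alpha=\sum_{w\in W_K}w\xi_\alpha,\qquad 
\xi_\alpha=\frac{e^{\lambda+\alpha}\prod_{\beta\in\Delta_n^+\setminus\{\alpha\}}(1-e^\beta)}{\prod_{\beta\in\Delta_c^+}(1-e^{-\beta})}.\tag{1.2}$$
Put $a_\alpha(\pi)=\dim[\pi\otimes E_\alpha]^K$ and $a(\pi)=\sum_\alpha a_\alpha(\pi)$.

The cohomology of $d_k$ in bidegree $(i,j)$ is
$$[\pi\otimes H^i(K/L,\wedge^j\mathfrak u_p\otimes V)]^K=[\pi\otimes H^i(K/T,\wedge^j\mathfrak u_p\otimes\mathbb C_\lambda)]^K,\tag{1.3}$$
where $\mathfrak u_p=\bar{\mathfrak u}_p^*$ carries the coadjoint action [Bo]. Only a finite set $S_0$ of $K$-types of $\pi$ can contribute to (1.3), and this set is independent of $\pi$. Choose finite sets $S_0\subset S_1\subset\cdots$ such that $S_{j+1}$ contains the constituents of $S_j\otimes\mathfrak p_{\mathbb C}$. Let $C_{\rm fin}(\pi)\subset C(\pi)$ be obtained by keeping, in bidegree $(i,j)$, only the $K$-types in $S_j$. It is a finite-dimensional subcomplex, and the quotient is acyclic for $d_k$.

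**Lemma 1.3.** (i) *The inclusion $C_{\rm fin}(\pi)\subset C(\pi)$ is a quasi-isomorphism for $d$, and $\operatorname{Str}(N_p\mid C_{\rm fin}(\pi))=-a(\pi)$.*

(ii) *If $\pi$ has an infinitesimal character different from that defined by $-\Lambda$, then $C(\pi)$ is acyclic. If in addition $Q(\pi)=0$, then all $a_\alpha(\pi)$ vanish.*

*Proof.* (i) The first assertion follows by filtering by $j$. The supertrace can be computed on (1.3). The result follows from the Borel–Weil–Bott theorem and the identity
$$\sum_j(-1)^{j+1}j\operatorname{ch}\wedge^j\mathfrak u_p=\sum_{\alpha\in\Delta_n^+} e^\alpha\prod_{\beta\in\Delta^+_n\setminus\{\alpha\}}(1-e^\beta).$$

(ii) By the argument for (i) we may use $K$-finite vectors. The first assertion is then the Casselman–Osborne theorem [C-O].

For the second, take a positive system in which $\alpha$ is simple, with half-sum $\rho'$. Let $\mathfrak u'$ be the sum of its other root spaces, and put $\lambda'=\Lambda+\alpha-\rho'$. Then
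$$e^{\lambda'}\prod_{\beta\in\Delta(\mathfrak u')}(1-e^\beta)=\pm\, e^{\lambda+\alpha}\prod_{\beta\in\Delta^+\setminus\{\alpha\}}(1-e^\beta).$$
Multiply by the character of each $K$-isotypic space of $\pi$, integrate over $T$, and sum. The right side gives $\pm a_\alpha(\pi)$. The left side gives the Euler characteristic of $[H^*(\bar{\mathfrak u}',\pi)\otimes\mathbb C_{\lambda'}]^T$, by the same filtration as above. If this is nonzero, [C-O] shows that a representative of the infinitesimal character agrees with $-\Lambda$ on $\ker\alpha$. When $Q(\pi)=0$, this representative must be $-\Lambda$ or $-s_\alpha\Lambda$. ∎

Let $q_c$ be the number of $\beta\in\Delta_c^+$ with $\langle\Lambda,\beta\rangle<0$. For a set $I$ of roots, let $\langle I\rangle$ be its sum.

**Lemma 1.4.** *Let $\Lambda$ be regular, and let $\pi$ be irreducible and unitary with $Q(\pi)=0$. Then $\dim H^*(C(\pi))\le1$ and*
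$$a(\pi)=\sum_q(-1)^{q+1}(q-q_c)\dim H^q(C(\pi)).$$
*If also $\langle\Lambda,\alpha^\vee\rangle\neq\pm1$ for all $\alpha\in\Delta_n^+$, then $H^*(C(\pi))$ and all $a_\alpha(\pi)$ vanish unless $\pi^*$ is the discrete series representation with Harish-Chandra parameter $\Lambda$.*

*Proof.* By Lemma 1.3 we may assume that $\pi^*$ has infinitesimal character $\Lambda$, which is regular and integral. By [SR], $\pi^*$ is a module $A_{\mathfrak q'}(\lambda')$ of [V-Z]. Here $\mathfrak q'=\mathfrak l'+\mathfrak u'$ is defined by a $\Delta_c^+$-dominant vector $x$, and $\lambda'$ is orthogonal to the roots of $\mathfrak l'$. For a positive system $\Delta'\supset\Delta(\mathfrak u')$, the weight $\lambda'+\rho'$ is dominant and conjugate to $\Lambda$. The highest weights of the $K$-types have the form
$$\mu=\lambda'+2\rho(\mathfrak u'\cap\mathfrak p)+\sum_{\beta\in\Delta(\mathfrak u'\cap\mathfrak p)}n_\beta\beta,\qquad n_\beta\ge0,$$
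and the one with all $n_\beta=0$ has multiplicity one.

Put $M_{I,i}=[\pi\otimes H^i(K/T,\mathbb C_{\lambda+\langle I\rangle})]^K$ for $I\subset\Delta_n^+$. Suppose $M_{I,i}\ne0$. By Bott's theorem there are $w\in W_K$ of length $i$ and a $K$-type $\mu$ with
$$w\Lambda=\mu+\rho_c+\tfrac12\langle\Sigma\rangle,\qquad \Sigma=w\bigl((\Delta_n^+\setminus I)\cup(-I)\bigr).$$
Pairing with $x$ gives $\langle x,w\Lambda\rangle\ge\langle x,\lambda'+\rho'\rangle$. But $w\Lambda=w'(\lambda'+\rho')$ for some $w'$ in the Weyl group of $\mathfrak g_{\mathbb C}$, so equality holds. It follows that $w'\in W(\mathfrak l')$, that all $n_\beta=0$, and that $\Sigma\supset-\Delta(\mathfrak u'\cap\mathfrak p)$.

Therefore $w'\rho'=w\Lambda-\lambda'$ is the half-sum of
$$\Delta_c^+\cup\Delta(\mathfrak u'\cap\mathfrak p)\cup(\Sigma\cap\Delta(\mathfrak l')).$$
This set contains one root from each opposite pair, so it is $w'\Delta'$, the set of roots positive on $w\Lambda$. In particular $w\Lambda$ is $\Delta_c^+$-dominant. This determines $w$, gives $i=q_c$, and then determines $\Sigma$ and $I$. Hence $\sum_{I,i}\dim M_{I,i}\le1$.

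Filtering $\wedge^j\mathfrak u_p$ by line bundles in (1.3) now gives $H^q(C(\pi))\cong\bigoplus_{|I|+i=q}M_{I,i}$. By (1.2),
$$a_\alpha(\pi)=\sum_{I\ni\alpha}\sum_i(-1)^{|I|+i+1}\dim M_{I,i}.$$
This proves the first two assertions.

Suppose some $M_{I,i}\ne0$. If $\mathfrak l'$ has a noncompact root, then $w'\Delta'\cap\Delta(\mathfrak l')$ has a noncompact simple root $\beta$, and $\langle w\Lambda,\beta^\vee\rangle=1$. Otherwise $w'\in W_K$, and $\pi^*$ is the discrete series representation with parameter $\Lambda$. ∎

## §2 The geometric zeta function and the regulator

### 2.1. The zeta function

For $\alpha\in\Delta_n^+$ choose a unit vector $X_\alpha$ in the plane $\mathfrak p_\alpha=\mathfrak p\cap(\mathfrak g_\alpha+\mathfrak g_{-\alpha})$. Any two choices are conjugate under $T$. The group $T_\alpha=\ker e^\alpha\subset T$ centralizes $X_\alpha$, so right translation by $\exp(rX_\alpha)$ is a flow on $\Gamma\backslash G/T_\alpha$. It is the geodesic flow along the holomorphic discs in $\Gamma\backslash G/T$ which belong to $\alpha$. Put
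$$H_\alpha^+=\{k\exp(\ell X_\alpha): k\in T_\alpha,\ \ell>0\}.$$
The periodic manifolds of the flow are indexed by a conjugacy class $[\gamma]$ of $\Gamma$ and one of the finitely many $h\in H_\alpha^+$ conjugate to $\gamma$ in $G$. They are
$$Y_{\gamma,h}=\Gamma_\gamma\backslash\{g: g^{-1}\gamma g=h\}/T_\alpha .$$
The period is the minimal displacement $\ell_\gamma$ of $\gamma$ on $G/K$. Here and below, an element of $G$ or $\mathfrak g$ used as a subscript denotes its centralizer.

For $h=k\exp(\ell X_\alpha)$ and a character $\mu$ of $T$, put $h^\mu=e^\mu(k)e^{\ell\langle\mu,\hat\alpha\rangle}$. By the Cayley transform, the $h^\beta$ are the eigenvalues of $\operatorname{Ad}h$ on the root spaces of the Cartan subalgebra $\mathfrak t_\alpha\oplus\mathbb RX_\alpha$. Let $\Delta_h^+=\{\beta\in\Delta^+:h^\beta=1\}$, and write $\dim\mathfrak p_h=2n_h+1$. Define
$$b(h)=\frac{h^\lambda}{\prod_{\beta\in\Delta^+\setminus\Delta_h^+}(1-h^{-\beta})},\qquad
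\chi_\alpha(\gamma)=\sum_{h}\frac{\operatorname{vol}Y_{\gamma,h}}{\ell_\gamma}\,(-1)^{n_h}\,b(h)\prod_{\beta\in\Delta_h^+}\frac{\langle\Lambda,\beta\rangle}{2\pi}.\tag{2.1}$$
The sum runs over the $h\in H_\alpha^+$ conjugate to $\gamma$, and may be empty. This completes the definition of $Z_\alpha$ and $Z_{\mathbb V,\mathbb F}$.

*Remark.* For regular $h$, the factor $\operatorname{vol}Y_{\gamma,h}/\ell_\gamma$ counts closed orbits, each weighted by the inverse of its multiplicity. The number $b(h)$ is then the Atiyah–Bott term of $h$ at the boundary point $\lim_{r\to-\infty}\exp(rX_\alpha)T$ of $G/T$.

Suppose $L=K$ and $G$ is simple. The long roots of $\Delta^+_n$ form one $W_K$-orbit, and the sum of (2.1) over them is the Weyl group sum of [M-S, Proposition 3.1]. So, up to conventions of sign and normalization, the zeta function of [M-S] is the product of the $Z_\alpha$ over the long roots. The short roots supply the contribution of the second cuspidal parabolic subgroup.

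### 2.2. The regulator

Let $A$ be an odd operator with $\ker A=\operatorname{im}A$ on a finite-dimensional $\mathbb Z/2$-graded Hermitian space. Choose families $x$ of even vectors and $y$ of odd vectors such that $(x,Ay)$ and $(Ax,y)$ are bases of the even and odd parts. The torsion of $A$ is
$$|A|=\operatorname{vol}(Ax,y)/\operatorname{vol}(x,Ay),\tag{2.2}$$
where vol is the norm of the exterior product. It is multiplicative in short exact sequences with compatible volumes.

On $X$, let $\mathcal H=\ker\square$ and $\mathcal S=\ker D_p\cap\ker D_k$. By the proof of Lemma 1.1 and [Ko], $\mathcal S$ is the space of harmonic spinors on $\Gamma\backslash G/K$ twisted by $\mathbb F$ and by the irreducible $\mathfrak k$-module with infinitesimal character $\Lambda$. It is zero if $\Lambda$ is singular for $K$.

Take for $P$ the harmonic projection. Formula (1.1) defines an acyclic differential $D_{\mathcal W}$ on $\mathcal H\oplus\mathcal S[1]$. Indeed, this space is the orthogonal sum of the $\mathcal W(\pi)$ over the constituents of $L^2(\Gamma\backslash G;\varphi)$ with $Q(\pi)=0$.

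**Definition.** The regulator is $\mathcal R=|D_{\mathcal W}|$, computed with the $L^2$ metrics.

Thus $(\tau\mathcal R)^{-1}$ is the Quillen norm of the element of $\det H^*(X,\mathbb V\otimes\mathbb F)$ determined by a unit vector of $\det\mathcal S$. For regular $\Lambda$, Lemma 1.4 shows that $p:\mathcal S\to\mathcal H$ is an isomorphism, and $\mathcal R=|\det p^{\rm odd}|/|\det p^{\rm ev}|$. If $L=K$, then $\mathcal S=\mathcal H$ and $p$ is the identity on it. If $\mathcal H=0$, then $\mathcal S=0$. In both of these cases $\mathcal R=1$.

## §3 Orbital integral expansion

Every element of $\Gamma$ is conjugate in $G$ to some $\gamma=ke^{X}$ with $k\in K$, $X\in\mathfrak p$ and $\operatorname{Ad}(k)X=X$. In this section $X$ denotes such a vector. For $\mathfrak v=\mathfrak k$ or $\mathfrak p$, and $Y\in\mathfrak k_\gamma$, put
$$p_{\mathfrak v}(Y)=\det\Bigl(\frac{e^{\operatorname{ad}Y}-1}{\operatorname{ad}Y}\Bigm|\mathfrak v_\gamma\Bigr)\det\bigl(1-\operatorname{Ad}(ke^Y)\mid\mathfrak v_X/\mathfrak v_\gamma\bigr),$$
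$$\mathcal J_\gamma(Y)=\bigl|\det(1-\operatorname{Ad}\gamma\mid\mathfrak g/\mathfrak g_\gamma)\bigr|^{-1/2}\bigl(p_{\mathfrak k}(Y)/p_{\mathfrak p}(Y)\bigr)^{1/2}.$$
The function $\mathcal J_\gamma$ is positive near $0$ and continues analytically to $i\mathfrak k_\gamma$.

**Theorem** (Bismut [Bi, Theorem 6.1.1]; see also [Sh, §4]). *For a finite-dimensional $K$-module $E$, the trace of $e^{t\Omega}$ on $[L^2(\Gamma\backslash G;\varphi)\otimes E]^K$ is*
$$\sum_{[\gamma]}\operatorname{Tr}\varphi(\gamma)\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma/K_\gamma)\,\frac{e^{-\|X\|^2/4t-t\|\rho\|^2}}{(4\pi t)^{\dim\mathfrak g_\gamma/2}}\int_{i\mathfrak k_\gamma}\mathcal J_\gamma(Y)\operatorname{ch}E(ke^Y)\,e^{-\|Y\|^2/4t}\,dY .\tag{3.1}$$

We write $(\,\cdot\mid E)$ for an operator on this space, and extend traces and determinants to virtual $E$. Let $W_\alpha=\{w\in W_K:w\alpha=\pm\alpha\}$.

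**Lemma 3.1.** *For $E=E_\alpha$, a class $[\gamma]\neq1$ contributes to (3.1) only if $\gamma$ is conjugate into $H_\alpha^+$. At generic points of each component of $T_\alpha$ one has $\operatorname{ch}E_\alpha=\sum_{w\in W_\alpha}w\xi_\alpha$.*

*Proof.* Here $X\ne0$. Let $\mathfrak s$ be maximal abelian in $\mathfrak k_\gamma$. Since $Z_K(\mathfrak s)$ is connected, we may assume $k\in T$ and $\mathfrak s\subset\mathfrak t$. If $[\gamma]$ contributes, then $\operatorname{ch}E_\alpha(x)\ne0$ for generic $x\in k\exp\mathfrak s$. For such $x$ the centralizer of $X$ in $\mathfrak k_x$ is $\mathfrak s$. Hence $\operatorname{ad}X$ embeds $\mathfrak k_x/\mathfrak s$ in the orthocomplement of $X$ in $\mathfrak p_x$. If $\mathfrak g_x$ has $n'$ noncompact and $c'$ compact positive roots, this says
$$2n'\ge2c'+\dim(\mathfrak t/\mathfrak s)+1 .$$
Along a generic line in $T$ through $x$, every $w\xi_\alpha$ has order at least $n'-1-c'$ at $x$. Therefore $\dim(\mathfrak t/\mathfrak s)\le1$.

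As $\mathfrak p_x\neq0$, there is a noncompact root $\beta$ with $\mathfrak s=\mathfrak t_\beta$, $k\in T_\beta$ and $X\in\mathfrak p_\beta$. Then $c'=0$, and $w\xi_\alpha(x)=0$ unless $w\alpha=\pm\beta$. Both assertions follow. ∎

Put $n=|\Delta_n^+|$ and
$$\Pi(\mu)=(-1)^n\,v\prod_{\beta\in\Delta^+}\frac{\langle\mu,\beta\rangle}{2\pi}.$$
By Riemann–Roch and Hirzebruch proportionality [G-S], $\Pi(\mu+\rho)$ is the Euler characteristic on $\Gamma\backslash G/T$ of the line bundle of the character $\mu$, twisted by $\mathbb F$. In particular $\Pi(\Lambda+j\alpha)$ is an integer for $j\in\mathbb Z$, and $\Pi(\Lambda)=\chi(X,\mathbb V\otimes\mathbb F)$. Define a function and a distribution on $\mathbb R$ by
$$\mathcal G_t(y)=\frac{e^{-y^2/4t}}{\sqrt{4\pi t}},\qquad 
U_\alpha=-\Pi\bigl(\Lambda-c_\alpha\hat\alpha+\hat\alpha\,\partial_y\bigr)\ \mathrm{p.v.}\,\frac{e^{c_\alpha y}}{1-e^{-\|\alpha\|y}} .$$

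**Proposition 3.2.**
$$\operatorname{Tr}\bigl(e^{-t(Q-c_\alpha^2)}\mid E_\alpha\bigr)=\langle U_\alpha,\mathcal G_t\rangle+\sum_{[\gamma]\ne1}\operatorname{Tr}\varphi(\gamma)\,\chi_\alpha(\gamma)\,\ell_\gamma\,e^{-c_\alpha\ell_\gamma}\,\mathcal G_t(\ell_\gamma).$$

*Proof.* Let $h=ke^X\in H_\alpha^+$, with $X=\ell X_\alpha$. Let $\varpi=\varpi_c\varpi_n$ be the product of the roots in $\Delta_h^+$, split into those that are compact and noncompact for $\mathfrak g_h$. We claim that, on $\mathfrak t_\alpha$ near $0$,
$$\mathcal J_h(Y)\,\xi_\alpha(ke^Y)=(-1)^{n_h}e^{-c_\alpha\ell}\,b(h)\,\frac{\varpi_n(Y)}{\varpi_c(Y)}\,e^{\Lambda(Y)}.\tag{3.2}$$
Take $Y$ small and generic, and put $x=ke^Y$.

We first compare absolute values. The $T_\alpha$-modules $\mathfrak k/\mathfrak k_X$ and $\mathfrak p/\mathfrak p_X$ are isomorphic through $\operatorname{ad}X$. Hence
$$|\xi_\alpha(x)|^2=\frac{\det(1-x\mid\mathfrak p/\mathfrak p_\alpha)}{\det(1-x\mid\mathfrak k/\mathfrak t)}=\frac{\det(1-x\mid\mathfrak p_X/\mathbb RX)}{\det(1-x\mid\mathfrak k_X/\mathfrak t_\alpha)}=\frac{p_{\mathfrak p}(Y)\,|\varpi_n(Y)|^2}{p_{\mathfrak k}(Y)\,|\varpi_c(Y)|^2}.$$
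Also $|b(h)|=e^{c_\alpha\ell}|\det(1-\operatorname{Ad}h\mid\mathfrak g/\mathfrak g_h)|^{-1/2}$. So the two sides of (3.2) have the same absolute value.

Next we compare arguments. The number $\xi_\alpha(x)$ has the same argument as $x^\lambda/\prod_{\beta\in\Delta^+\setminus\{\alpha\}}(1-x^{-\beta})$. Replace $x$ by $xe^{rX}$, $0\le r\le1$. The denominator does not vanish, and its square is $x^{\alpha-2\rho}$ times a real number. So the argument is independent of $r$, and $\xi_\alpha(x)$ has the argument of $b(he^Y)$.

In the same way, $b(he^Y)\varpi(Y)e^{-\Lambda(Y)}$ has constant argument for small $Y$, because its square is $k^{2\Lambda}$ times a nonzero real number. It tends to $b(h)$ as $Y\to0$. Since $|\varpi_n|^2=(-1)^{n_h}\varpi_n^2$ on $\mathfrak t_\alpha$, this proves (3.2). By analytic continuation, (3.2) holds on $i\mathfrak t_\alpha$.

Each element of $W_\alpha$ has a representative fixing $X_\alpha$, and $W_\alpha=N_{K_X}(\mathfrak t_\alpha)/T_\alpha$. Two elements of $H_\alpha^+$ that are conjugate in $G$ are conjugate in $K_X$. By conjugacy of maximal tori in $K_h$, they are then conjugate under $W_\alpha$. If $W_h$ is the stabilizer of $h$ in $W_\alpha$, Weyl's integration formula reads
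$$\int_{i\mathfrak k_h}f=\frac{\operatorname{vol}(K_h/T_\alpha)}{|W_h|}\int_{i\mathfrak t_\alpha}f\,\varpi_c^2 .$$
The polynomial $\varpi$ is harmonic, so
$$\int_{i\mathfrak t_\alpha}\varpi(Y)\,e^{\Lambda(Y)-\|Y\|^2/4t}\,dY=(4\pi t)^{\dim\mathfrak t_\alpha/2}\,e^{t(\|\Lambda\|^2-c_\alpha^2)}\prod_{\beta\in\Delta_h^+}2t\langle\Lambda,\beta\rangle .$$
The term $w\xi_\alpha$ at $h$ equals the term $\xi_\alpha$ at $w^{-1}h$. Summing over $W_\alpha$, and using $\dim\mathfrak g_h=1+\dim\mathfrak t_\alpha+2|\Delta_h^+|$, we obtain the stated contribution of $[\gamma]$.

For $\gamma=1$, define $\varpi,\varpi_c,\varpi_n$ with all of $\Delta^+$. The definitions give directly
$$\mathcal J_1\,\xi_\alpha=(-1)^{n+1}\frac{\varpi_n}{\varpi_c}\cdot\frac{e^\Lambda}{1-e^{-\alpha}} .$$
So the identity term of (3.1) is
$$(-1)^{n+1}v\,\frac{e^{-t\|\rho\|^2}}{(4\pi t)^{\dim\mathfrak g/2}}\int_{i\mathfrak t}\frac{e^{\Lambda(Y)}}{1-e^{-\alpha(Y)}}\,\varpi(Y)\,e^{-\|Y\|^2/4t}\,dY .$$
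By harmonicity, $\varpi(Y)e^{-\|Y\|^2/4t}=\varpi(-2t\partial)e^{-\|Y\|^2/4t}$. Integrating by parts against the principal value, and then integrating over $i\mathfrak t_\alpha$, gives the term $\langle U_\alpha,\mathcal G_t\rangle$. ∎

## §4 The elliptic factor and meromorphic continuation

The operator $Q$ has finitely many negative eigenvalues on $E_\alpha$. We define $\det'(Q\mid E_\alpha)$ as their product times the regularized product of the positive eigenvalues. Put
$$m_\alpha=\dim\ker(Q\mid E_\alpha)=\sum_{Q(\pi)=0}m(\pi)\,a_\alpha(\pi).$$

**Proposition 4.1.** *The series for $\log Z_\alpha$ converges absolutely for large $\operatorname{Re}s$, and $Z_\alpha$ extends to a meromorphic function on $\mathbb C$. Its order at $0$ is*
$$\kappa_\alpha=\begin{cases}m_\alpha&\text{if }c_\alpha<0,\\ 2m_\alpha&\text{if }c_\alpha=0,\\ m_\alpha-\Pi(\Lambda)&\text{if }c_\alpha>0.\end{cases}$$
*Up to a sign and the exponential of a local quantity, its leading coefficient is $|2c_\alpha|^{\kappa_\alpha}\det'(Q\mid E_\alpha)$. The first factor is to be omitted if $c_\alpha=0$.*

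*Proof.* The heat kernels on $G/K$ are bounded by $e^{ct}$ times the scalar heat kernel. So the sum of the absolute values of the terms in Proposition 3.2 is $O(e^{c't})$ for $t\ge1$. Taking $\varphi$ trivial and $t=r$, we see that $\sum_{r\le\ell_\gamma\le r+1}|\chi_\alpha(\gamma)|$ grows at most exponentially in $r$. This proves convergence.

Since $\int_0^\infty e^{-tz^2}\mathcal G_t(\ell)\,dt/t=e^{-z\ell}/\ell$, Proposition 3.2 gives, for large real $z$,
$$\det(Q-c_\alpha^2+z^2\mid E_\alpha)=\mathcal B_\alpha(z)\,Z_\alpha(z+c_\alpha).\tag{4.1}$$
Here $\log\mathcal B_\alpha(z)$ is the zeta-regularized value of $-\int_0^\infty e^{-tz^2}\langle U_\alpha,\mathcal G_t\rangle\,dt/t$. The left side of (4.1) is meromorphic on $\mathbb C$, and we show that $\mathcal B_\alpha$ is too.

For $y>0$, expansion of the geometric series gives
$$U_\alpha(y)+U_\alpha(-y)=\sum_{j\ge1}\Pi(\Lambda+j\alpha)\,e^{-(j\|\alpha\|+c_\alpha)y}-\sum_{j\ge0}\Pi(\Lambda-j\alpha)\,e^{-(j\|\alpha\|-c_\alpha)y}.\tag{4.2}$$
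Write this as $\sum n_ie^{-b_iy}$. The $n_i$ are integers of polynomial growth. For large $l$, the even distribution $U_\alpha(y)+U_\alpha(-y)$ is the $2l$-th derivative of an even continuous function $U_0$. On $y\ge0$, $U_0$ is the termwise primitive of the series plus a polynomial of degree less than $2l$. By the heat equation,
$$\langle U_\alpha,\mathcal G_t\rangle=\partial_t^{\,l}\int_0^\infty U_0\,\mathcal G_t\,dy.$$
Differentiate $\log \mathcal B_\alpha$ sufficiently often with respect to $z^2$, and integrate by parts in $t$. This shows that, modulo polynomials,
$$\frac{\mathcal B_\alpha'}{\mathcal B_\alpha}(z)\equiv z^{2l}\int_0^\infty U_0(y)e^{-zy}\,dy\equiv\sum_{b_i\ne0}n_i\frac{(z/b_i)^{2l}}{z+b_i}+\sum_{b_i=0}\frac{n_i}{z}.$$
The residues are integers, so $\mathcal B_\alpha$ is meromorphic. It is real on the real axis, and $\log|\mathcal B_\alpha(z)|$ is local.

The order of $\mathcal B_\alpha$ at $-c_\alpha$ is the coefficient of $e^{-c_\alpha y}$ in (4.2). Only the term $j=\langle\Lambda,\alpha^\vee\rangle$ of the second sum can contribute. So this order is $-\Pi(s_\alpha\Lambda)=\Pi(\Lambda)$ if $c_\alpha>0$, and zero otherwise. Putting $z=s-c_\alpha$ in (4.1), we find
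$$Z_\alpha(s)\sim\det{}'(Q\mid E_\alpha)\,(s^2-2c_\alpha s)^{m_\alpha}\big/\mathcal B_\alpha(s-c_\alpha),\qquad s\to0.$$
As $\Pi(\Lambda)$ is local, the proposition follows. ∎

## §5 Factorization of the torsion

Fix $\epsilon>0$ smaller than all $\ell_\gamma$, $\gamma\neq1$. Until the end of §6, the constants in local quantities may depend on $\epsilon$. Choose an entire function $\eta$, real on $\mathbb R$, such that $\eta(0)=1$ and $x\mapsto\eta(x^2)$ is the Fourier transform of a smooth function supported in $[-\epsilon,\epsilon]$. For $y>0$ put
$$g(y)=\exp\Bigl(-\int_y^\infty\eta(r)\frac{dr}r\Bigr).$$
Then $g(y)=ye^{\psi(y)}$ with $\psi$ entire, and $g(x^2)-1$ decreases rapidly in every horizontal strip. Put $g_*(y)=|g(y)|$ for $y\ne0$, and $g_*(0)=e^{\psi(0)}$.

**Lemma 5.1.** *Let $A$ be $\square^q$ on $X$, or $(Q\mid E)$ for a $K$-module $E$. Then $\log|\det'A|-\sum_y\log g_*(y)$ is local, the sum running over all eigenvalues of $A$.*

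*Proof.* Let $\tilde\eta(s)=\int_0^\infty\eta(r)r^{s-1}dr=s^{-1}-\psi(0)+O(s)$. For every real $y$,
$$\int_0^1\eta(ry)r^{s-1}dr=\tilde\eta(s)+\psi(y)+O(s).$$
If $\zeta$ is the zeta function of the positive eigenvalues, it follows by analytic continuation that
$$\tilde\eta(s)\zeta(s)=\int_0^1\operatorname{Tr}\eta(rA)\,r^{s-1}dr-\sum_{y\le0}\bigl(\tilde\eta(s)+\psi(y)\bigr)-\sum_{y>0}\log g(y)+O(s).$$
By finite propagation speed, $\operatorname{Tr}\eta(rA)$ is local for $r\le1$. Divide by $\tilde\eta(s)$ and differentiate at $0$. ∎

We now define a factor of the torsion for representations that need not be unitary. Consider the algebra of entire functions $H$ such that, for some $l$, $H(x^2)=O((1+|x|)^l)$ in every horizontal strip. It contains the polynomials and $\eta$, $g$, $e^{\pm\psi}$.

By finite propagation speed and the kernel estimates of [C-G-T], the operator $H(\square)$ on $G/L$ is convolution with a finite sum of derivatives of functions on $G$ that decay faster than any exponential. So this algebra acts on every $C(\pi)$. The action is natural in $\pi$ and commutes with $d$, $d^*$ and $N$. If $H(x^2)$ decreases rapidly in strips, the kernel is smooth and all its derivatives decay in the same way. Then $H(\square)$ is smoothing and of trace class on the Hilbert completion of $C(\pi)$. This applies to $\eta$ and to $g-1$.

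Let $Q$ be a scalar on $\pi$. Let $P$ be the Riesz projection of $g(\square)$ for a closed disc about $0$ of radius less than $1$, and write $P_0$ when the radius is $0$. Since $g(\square)=\square\,e^{\psi(\square)}$, Lemma 1.2 applies to $P$. Put
$$\Theta_P=\prod_q\Bigl|\det\bigl(e^{\psi(\square)}\mid PC^q\bigr)\det\bigl(g(\square)\mid(1-P)C^q\bigr)\Bigr|^{(-1)^{q+1}q}.$$
Let $\pi^h$ be the Hermitian dual of $\pi$. The spaces $PC$ and $\mathcal K$ of $\pi^h$ are antidual to those of $\pi$, and we give them dual metrics. Write $d_P$ for $d$ on $PC$. It is acyclic if $Q(\pi)\neq0$, by Lemma 1.1. With $P=P_0$, define
$$t(\pi)=\begin{cases}\Theta_P\,|d_P(\pi)|\,|d_P(\pi^h)|&\text{if }Q(\pi)\ne0,\\[2pt] \Theta_P\,|D_{\mathcal W}(\pi)|\,|D_{\mathcal W}(\pi^h)|&\text{if }Q(\pi)=0.\end{cases}\tag{5.1}$$
By (2.2), this does not depend on the metrics.

In the first case any $P$ gives the same value. Indeed, $\square$ is invertible on $(P-P_0)C$, which is therefore the direct sum of the images of $d$ and $d^*$. The product of the two torsions on this space is then $\prod_q|\det\square^q|^{(-1)^{q+1}q}$.

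The generalized eigenspaces of $g(\square)$ for eigenvalues other than $1$ are exact functors of $\pi$, and so is $\mathcal K$. All the maps in (1.1) are natural. Hence $t$ is multiplicative in short exact sequences, and
$$\Phi(\pi)=\log t(\pi)-a(\pi)\log g_*(Q(\pi))$$
defines a homomorphism from the Grothendieck group of representations to $\mathbb R$. For unitary $\pi$ we have $\pi^h=\pi$, and $P_0$ is the harmonic projection. Lemma 5.1 therefore gives
$$\log(\tau\mathcal R)^2-\sum_\alpha\log|\det{}'(Q\mid E_\alpha)|=\sum_\pi m(\pi)\Phi(\pi)+\text{a local quantity}.\tag{5.2}$$

Let $MAN$ be a standard cuspidal parabolic subgroup, possibly $G$ itself. Let $\sigma$ be a discrete series representation of $M$ or a nondegenerate limit of such, with infinitesimal character $\Lambda_\sigma$. For $\nu\in\mathfrak a_{\mathbb C}^*$, realize the induced representation $\pi_{\sigma,\nu}$ on a fixed space of functions on $K$. It is unitary for imaginary $\nu$, its Hermitian dual is $\pi_{\sigma,-\bar\nu}$, and $Q$ acts on it by
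$$Q(\nu)=\|\Lambda\|^2-\|\Lambda_\sigma\|^2-\langle\nu,\nu\rangle .$$

**Lemma 5.2.** *Let $\mathfrak a\ne0$. The function $t(\pi_{\sigma,\nu})$ is continuous where $Q(\nu)\ne0$. If $Q(\nu_0)=0$, there is a real number $b$ such that*
$$t(\pi_{\sigma,\nu})\,|Q(\nu)|^{-b}\longrightarrow t(\pi_{\sigma,\nu_0})\qquad\text{as }\nu\to\nu_0,\ Q(\nu)\ne0 .$$

*Proof.* Near a given point $\nu_0$ use a disc of positive radius, so small that $P=P_0$ at $\nu_0$. Then $P$, $\Theta_P$, $R$ and $D_{\mathcal W}$ vary continuously. This gives the first assertion.

Let $Q(\nu_0)=0$, and denote by $+$ the restriction to even vectors. Choose $x,y$ as in (2.2) for $D_{\mathcal W}$ at $\nu_0$, and extend them continuously. The operator $D_{\mathcal W}^+$ maps $(x,D_{\mathcal W}y)$ to $(D_{\mathcal W}x,Qy)$. So $|\det D_{\mathcal W}^+|$, divided by a fixed power of $|Q|$, tends to $|D_{\mathcal W}(\pi_{\sigma,\nu_0})|$.

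By (1.1), $|\det D_{\mathcal W}^+|=|\det D_P^+|\,|\det(D_p\mid\mathcal K^{\rm odd})|$. The product of the last factor for $\pi$ and for $\pi^h$ is $|Q|^{\dim\mathcal K^{\rm odd}}$, because $D_p$ is formally selfadjoint and $D_p^2=Q$ on $\mathcal K$.

It remains to see that $|\det D_P^+|$ is $|d_P|$ times a fixed power of $|Q|$. Write
$$Q^{N/2}D_PQ^{-N/2}=Q^{1/2}(d+k).$$
Then $k$ lowers degrees and $(d+k)^2=1$, so the part $k_1$ of $k$ of degree $-1$ is a contraction of $d_P$. Choose a contraction $k_0$ with $k_0^2=0$. Then $(d+k_0)^2=1$ and $|d_P|=|\det(d+k_0)^+|$. The operator $(d+k_0)(d+k)$ is triangular for the degree, with diagonal part $dk_1+k_0d$. This part is the identity on $\operatorname{im}d$ and modulo $\operatorname{im}d$. Hence $|\det(d+k)^+|=|d_P|$. ∎

## §6 Comparison with Casimir determinants

**Proposition 6.1.** *For each $\sigma$ there is an entire function $\phi_\sigma$ on $\mathfrak a^*_{\mathbb C}$, real on $i\mathfrak a^*$, such that $\Phi(\pi_{\sigma,\nu})=\operatorname{Re}\phi_\sigma(\nu)$ for all $\nu$. For every $l$ there is a constant $C_l$, independent of $\sigma$, such that*
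$$|\phi_\sigma(\nu)|\le C_l\,(1+\|\Lambda_\sigma\|+\|\nu\|)^{-l}\,e^{\epsilon\|\operatorname{Re}\nu\|}.\tag{6.1}$$

*Proof.* If $\mathfrak a=0$, only Step 4 is needed. Assume $\mathfrak a\ne0$, and write $a=a(\pi_{\sigma,\nu})$, which is independent of $\nu$.

*Step 1: the finite model.* The differential on $C(\pi_{\sigma,\nu})$ is $d(\nu)=d(0)+e_\nu$. At the point $k\in K$, the operator $e_\nu$ is exterior multiplication by $\sqrt2$ times the $\mathfrak u_p$-component of $\operatorname{Ad}(k)H_\nu$, where $H_\nu\in\mathfrak a_{\mathbb C}$ is dual to $\nu$. The torsion of $C_{\rm fin}(\pi_{\sigma,\nu})$ is therefore $|r(\nu)|$ for a rational function $r$.

Let $\nu\ne0$ be real. As $s\to\infty$,
$$s^{-N_p}d(s\nu)s^{N_p}=d_k+e_\nu+s^{-1}d_p(0)+s^{-2}d_2\longrightarrow d_k+e_\nu .$$
The vector defining $e_\nu$ has constant nonzero length on $K$. So $C$ is acyclic for $e_\nu$, and hence for $d_k+e_\nu$. The quotient $C/C_{\rm fin}$ is acyclic for $d_k$, and hence also for $d_k+e_\nu$. Thus $C_{\rm fin}$ is acyclic for the limit differential, and the torsions converge to a nonzero number. The conjugation multiplies the torsion by $s^{\operatorname{Str}N_p}=s^{-a}$, by Lemma 1.3(i). Consequently
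$$|r(s\nu)|\sim c\,s^{a},\qquad c>0.\tag{6.2}$$

By Lemma 1.3(ii), $r$ is regular and nonzero outside a finite set of real points at which $Q=0$. If $\dim\mathfrak a\ge2$, or if this set is empty, then $r$ is constant and $a=0$. Otherwise $\dim\mathfrak a=1$, $Q(\nu)=\nu_1^2-\nu^2$ with $\nu_1$ real, and $r=c'(\nu-\nu_1)^i(\nu+\nu_1)^j$. By (6.2), $i+j=a$. In all cases
$$|r(\nu)\,r(-\bar\nu)|=\text{const}\cdot|Q(\nu)|^a ,\tag{6.3}$$
and $Q\ge0$ on $i\mathfrak a^*$ if $a\ne0$.

*Step 2: the divisor.* Consider the meromorphic function
$$f_\sigma(\nu)=\prod_q\det\bigl(g(\square)\mid C^q(\pi_{\sigma,\nu})\bigr)^{(-1)^{q+1}q}.$$
Each determinant is entire. It is positive at imaginary points with $Q\neq0$, since there the complex is acyclic and $\square>0$. At generic points $t(\pi_{\sigma,\nu})=|f_\sigma(\nu)|$.

Near any $\nu_0$ take $P$ as in Lemma 5.2. The maps $P:C_{\rm fin}\to PC$ form a continuous family of quasi-isomorphisms for $d$. The torsion of their cone is continuous and nonzero, and it equals $|d_P|/|r(\nu)|$ where $Q\neq0$. By (5.1) and (6.3), the function $f_\sigma/g(Q)^a$ and its inverse are locally bounded. Hence
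$$f_\sigma=g(Q)^a\,e^{\phi_\sigma}$$
with $\phi_\sigma$ entire, and we may take $\phi_\sigma$ real on $i\mathfrak a^*$. The exponent $b$ of Lemma 5.2 must now equal $a$. That lemma gives $\Phi(\pi_{\sigma,\nu})=\operatorname{Re}\phi_\sigma(\nu)$ at every point.

*Step 3: the exponential type.* Let a dot denote a directional derivative along $i\mathfrak a^*$, at a point where $Q\ne0$. Put $k=d^*\square^{-1}\eta(\square)$. Since $g'(y)/g(y)=\eta(y)/y$ and $[N,\dot d]=\dot d$,
$$\dot f_\sigma/f_\sigma=-\operatorname{Str}\bigl(N\,\dot\square\,\square^{-1}\eta(\square)\bigr)=-\operatorname{Str}(\dot d\,k)+\operatorname{Str}(\dot d^*k^*).$$
Now $dk+kd=\eta(\square)$ and $d\dot d+\dot dd=0$. By Lemma 1.1,
$$Q\operatorname{Str}(\dot d\,k)=\operatorname{Str}\bigl(\dot d\,k\,(d\delta+\delta d)\bigr)=\operatorname{Str}\bigl(\dot d\,\eta(\square)\,\delta\bigr).$$
The other term is treated in the same way. We obtain
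$$Q\,\dot\phi_\sigma=-\operatorname{Str}\bigl(\dot d\,\eta(\square)\,\delta\bigr)+\operatorname{Str}\bigl(\dot d^*\eta(\square)\,\delta^*\bigr)-a\,\eta(Q)\,\dot Q ,\tag{6.4}$$
and this holds on all of $\mathfrak a^*_{\mathbb C}$ by analytic continuation.

The operators $\dot d$ and $\dot d^*$ are bounded and independent of $\nu$. The operators $\eta(\square)\delta$ and $\eta(\square)\delta^*$ are convolutions with fixed smooth functions supported in
$$G_\epsilon=\{x\in G:\operatorname{dist}(xK,K)\le\epsilon\}.$$
On $G_\epsilon$ one has $\|\pi_{\sigma,\nu}(x)\|\le e^{\epsilon\|\operatorname{Re}\nu\|}$. Factoring out a high negative power of $1+\Omega_K$, we see that the two supertraces are $O(e^{\epsilon\|\operatorname{Re}\nu\|})$. So the right side of (6.4) is bounded by a polynomial in $\|\nu\|$ times $e^{\epsilon\|\operatorname{Re}\nu\|}$. For entire functions, such a bound survives division by the polynomial $Q$ and integration along rays. Hence $\phi_\sigma$ is the Fourier transform of a distribution on $\mathfrak a$ supported in the ball of radius $\epsilon$.

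*Step 4: decay.* The operator $\square$ differs from $2\Omega_K-\Omega$ by an operator of first order. So $\square\ge\frac12(2\Omega_K-\Omega)-c$ on $C(\pi)$, uniformly for unitary $\pi$. Unitarity of $\pi_{\sigma,0}$ gives $\Omega_K\ge\|\Lambda_\sigma\|^2-\|\rho\|^2$. Thus for imaginary $\nu$,
$$\square\ge\tfrac14\bigl(\Omega_K+\|\Lambda_\sigma\|^2+\|\nu\|^2\bigr)-c'.$$
Each $K$-type $\mu$ occurs in $\pi_{\sigma,\nu}$ at most $\dim\mu$ times, and $\log g$ decreases rapidly at $+\infty$. By the min-max principle, $\log t(\pi_{\sigma,\nu})$ decreases rapidly as $\|\Lambda_\sigma\|+\|\nu\|\to\infty$. So does $a\log g_*(Q)$, because $a\ne0$ for only finitely many $\sigma$. This proves (6.1) on $i\mathfrak a^*$.

The distribution of Step 3 is therefore a smooth function, and each of its derivatives is $O((1+\|\Lambda_\sigma\|)^{-l})$ for every $l$. As it is supported in the ball of radius $\epsilon$, (6.1) follows for all $\nu$. ∎

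We use the trace Paley–Wiener theorem in the following form.

**Theorem** (Clozel–Delorme [C-D, Théorème 1]; see also [F-L-M, Theorem 6.4]). *Let $\phi$ be a function on the tempered dual of $G$, extended additively to finite direct sums. Suppose that for each $\sigma$ the function $\nu\mapsto\phi(\pi_{\sigma,\nu})$ on $i\mathfrak a^*$ is the Fourier transform of a smooth function supported in the ball of radius $\epsilon$, and that it vanishes for all but finitely many $\sigma$. Then there is a smooth function $f$ supported in $G_\epsilon$ with $\phi(\pi)=\operatorname{Tr}\pi(f)$ for all tempered $\pi$.*

The theorem is stated there for groups of real points of connected algebraic groups. Our $G$ is the quotient of such a group by a finite central subgroup. One applies the theorem to that group, with $\phi$ extended by zero.

**Theorem 6.2.** *There is a constant $c$, independent of $\Gamma$ and $\varphi$, such that*
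$$\bigl(\tau(X,\mathbb V\otimes\mathbb F)\,\mathcal R\bigr)^2=e^{cv}\prod_{\alpha\in\Delta_n^+}\bigl|\det{}'(Q\mid E_\alpha)\bigr| .$$

*Proof.* For tempered $\pi$, let $\Phi_j(\pi)=\Phi(\pi)$ if the real part of the infinitesimal character $\Lambda_\pi$ has norm at most $j$, and let $\Phi_j(\pi)=0$ otherwise. By Proposition 6.1, the preceding theorem applies to $\Phi_j$. It gives a function $f_j$, supported in $G_\epsilon$, with
$$\operatorname{Tr}\pi_{\sigma,\nu}(f_j)=\begin{cases}\phi_\sigma(\nu)&\text{if }\|\Lambda_\sigma\|\le j,\\0&\text{otherwise.}\end{cases}$$
This holds for all complex $\nu$ by analytic continuation. No element $\gamma\ne1$ of $\Gamma$ has a conjugate in $G_\epsilon$. With a fixed normalization of Haar measure, the trace formula thus reads
$$\sum_\pi m(\pi)\operatorname{Tr}\pi(f_j)=v\,f_j(1).\tag{6.5}$$

In the Grothendieck group, an irreducible unitary $\pi$ is an integral combination $\sum n_i\pi_{\sigma_i,\nu_i}$ of induced representations with infinitesimal character $\Lambda_\pi$. One has $\|\operatorname{Re}\nu_i\|\le\|\rho\|$ by [B-W, IV.4.13 and IV.5.2]. By a result of Vogan, $\sum|n_i|$ is bounded independently of $\pi$ ([De]; [F-L-M, Lemma 6.3]).

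Since $\Phi$ is additive, $\operatorname{Re}\operatorname{Tr}\pi(f_j)=\Phi(\pi)$ for large $j$. By (6.1), $\operatorname{Tr}\pi(f_j)=O((1+\|\Lambda_\pi\|)^{-l})$ for every $l$, uniformly in $j$. For large $l$, the sum $\sum m(\pi)(1+\|\Lambda_\pi\|)^{-l}$ converges by Weyl's law. Dominated convergence in (6.5) now gives
$$\sum_\pi m(\pi)\Phi(\pi)=v\lim_{j\to\infty}\operatorname{Re}f_j(1).$$
The functions $f_j$ do not depend on $\Gamma$ or $\varphi$. By (5.2), the theorem holds with one constant for all lattices whose lengths $\ell_\gamma$ exceed $\epsilon$. Any two lattices admit a common $\epsilon$, so the constant is the same for all lattices. ∎

## §7 Torsion and the zeta function

Let $h^{0,q}=\dim H^q(X,\mathbb V\otimes\mathbb F)$. Let $q_n$ be the number of $\alpha\in\Delta_n^+$ with $\langle\Lambda,\alpha\rangle>0$, and recall that $q_c$ is the number of $\beta\in\Delta_c^+$ with $\langle\Lambda,\beta\rangle<0$.

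**Theorem 7.1.** *Let $X=\Gamma\backslash G/L$, $\mathbb V$ and $\mathbb F$ be as in §0.*

(i) *Each $Z_\alpha$, and hence $Z_{\mathbb V,\mathbb F}$, is holomorphic for large $\operatorname{Re}s$ and extends to a meromorphic function on $\mathbb C$.*

(ii) *There is a constant $C>0$, independent of $\Gamma$ and $\varphi$, such that as $s\to0$*
$$Z_{\mathbb V,\mathbb F}(s)\sim\pm\,C^{\operatorname{vol}(X)\operatorname{rank}\mathbb F}\prod_{c_\alpha\ne0}|2c_\alpha|^{\kappa_\alpha}\cdot\bigl(\tau(X,\mathbb V\otimes\mathbb F)\,\mathcal R\bigr)^2\,s^\kappa,$$
*where $\kappa_\alpha$ is the order of $Z_\alpha$ at $0$ and $\kappa=\sum\kappa_\alpha$. One has $\mathcal R=1$ if $L=K$ or if all $h^{0,q}$ vanish.*

(iii) *If $\lambda+\rho$ is regular, then*
$$\kappa=\sum_q(-1)^{q+1}(q+q_n-q_c)\,h^{0,q}.$$

*Proof.* Part (i) is contained in Proposition 4.1. Part (ii) follows from Proposition 4.1, Theorem 6.2 and §2.2, since $v$ is a fixed multiple of $\operatorname{vol}(X)\operatorname{rank}\mathbb F$.

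For (iii), Proposition 4.1 gives $\kappa=\sum_\alpha m_\alpha-q_n\Pi(\Lambda)$, and $\Pi(\Lambda)=\sum(-1)^qh^{0,q}$. Only representations with $Q(\pi)=0$ contribute to the cohomology, so Lemma 1.4 gives
$$\sum_\alpha m_\alpha=\sum_{Q(\pi)=0}m(\pi)a(\pi)=\sum_q(-1)^{q+1}(q-q_c)\,h^{0,q}.\qquad∎$$

**Corollary 7.2.** *Suppose that $\lambda+\rho$ is regular and that $\langle\lambda+\rho,\alpha^\vee\rangle\ne\pm1$ for all $\alpha\in\Delta_n^+$. Then $\kappa$ is local, and there is $C_1>0$, independent of $\Gamma$ and $\varphi$, with*
$$Z_{\mathbb V,\mathbb F}(s)\sim\pm\,C_1^{\operatorname{vol}(X)\operatorname{rank}\mathbb F}\,\tau(X,\mathbb V\otimes\mathbb F)^2\,s^\kappa .$$
*In particular, if $\mathbb F_1$ and $\mathbb F_2$ have equal rank, then $Z_{\mathbb V,\mathbb F_1}/Z_{\mathbb V,\mathbb F_2}$ is regular at $0$, with value $\pm\,\tau(X,\mathbb V\otimes\mathbb F_1)^2/\tau(X,\mathbb V\otimes\mathbb F_2)^2$.*

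*Proof.* By Lemma 1.4, a single representation $\pi_0$ contributes to the cohomology, to $\mathcal R$ and to the $m_\alpha$. Its cohomology is one-dimensional because $\Pi(\Lambda)\ne0$. So $m(\pi_0)=|\Pi(\Lambda)|$ is local. Hence $\log\mathcal R$ and all the $\kappa_\alpha$ are local, and Theorem 7.1(ii) applies. ∎

## §8 Closing remarks

**(1)** Let $G=SO_0(4,1)$ and $L=U(2)$, so that $X$ is the twistor space of a closed hyperbolic $4$-manifold of curvature $-1$. Take $\Delta^+=\{e_1\pm e_2,e_1,e_2\}$ and $\lambda=-e_1-e_2$. Then $\mathbb V$ is a square root of the canonical bundle, and $\Lambda=\frac12(e_1-e_2)$ is singular.

By (1.2), both $E_{e_1}$ and $E_{e_2}$ equal minus the trivial module. The operator $Q$ is the conformal Laplacian $\Delta-2$ of the $4$-manifold, twisted by $\mathbb F$. Formula (2.1) gives
$$Z_{\mathbb V,\mathbb F}(s)=\frac1{Z_S(s+1)\,Z_S(s+2)},$$
where $Z_S$ is the scalar Selberg zeta function twisted by $\varphi$. When $\mathbb V\otimes\mathbb F$ is acyclic, Theorem 6.2 says that $\tau=|\det(\Delta-2)|^{-1}$ up to the exponential of a local quantity.

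**(2)** For $L=K$, Theorem 7.1 differs in form from [M-S, Theorem 9.1 and Corollary 9.2] in three respects.

- Our sign convention is that of [R-S]. It inverts both $\tau$ and the zeta function relative to those statements.
- The constant in Lemma 1.1 is $\langle\lambda,\lambda+2\rho\rangle$, whereas [M-S, Lemma 1.1] uses the highest weight of $V^*$. This is why the term $\langle\lambda,\rho_n\rangle$, and the condition that it vanish, do not appear here.
- The factors $|2c_\alpha|^{\kappa_\alpha}$ arise from the substitution of $s^2-2c_\alpha s$ for the spectral parameter. They are needed for the formula to be compatible with a rescaling of the metric.

The modules $E_\alpha$ take the place of the Ansatz. The obstructions in Frahm's appendix to [M-S] do not apply to them. Those obstructions are computed for the second tensor factor of the Ansatz by itself, up to a character, and not for its product with the exterior algebra.

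**(3)** We have not evaluated the constant $C$ or the sign. For $L=K$ the constant $c$ of Theorem 6.2 is zero, because then $\square=Q$, and $C$ is determined by the elliptic factors $\mathcal B_\alpha$. For $L\neq K$ the proof gives no closed formula for $c$.

## References

[Bi] Bismut, J.-M.: *Hypoelliptic Laplacian and orbital integrals.* Ann. of Math. Studies 177, Princeton Univ. Press (2011).

[B-W] Borel, A., Wallach, N.: *Continuous cohomology, discrete subgroups, and representations of reductive groups.* Second edition, Amer. Math. Soc. (2000).

[Bo] Bott, R.: *Homogeneous vector bundles.* Ann. of Math. 66, 203–248 (1957).

[B-O] Bunke, U., Olbrich, M.: *Selberg zeta and theta functions.* Akademie Verlag (1995).

[C-M] Cappell, S., Miller, E.: *Complex-valued analytic torsion for flat bundles and for holomorphic bundles with (1,1) connections.* Comm. Pure Appl. Math. 63, 133–202 (2010).

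[C-T] Carlson, J., Toledo, D.: *Compact quotients of non-classical domains are not Kähler.* Contemp. Math. 608, 51–57 (2014).

[C-O] Casselman, W., Osborne, M. S.: *The $\mathfrak n$-cohomology of representations with an infinitesimal character.* Compositio Math. 31, 219–227 (1975).

[C-G-T] Cheeger, J., Gromov, M., Taylor, M.: *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.* J. Differential Geom. 17, 15–53 (1982).

[C-D] Clozel, L., Delorme, P.: *Le théorème de Paley–Wiener invariant pour les groupes de Lie réductifs. II.* Ann. Sci. École Norm. Sup. 23, 193–228 (1990).

[D] Deitmar, A.: *Holomorphic torsion and closed geodesics.* J. Fixed Point Theory Appl. 9, 25–53 (2011). See also arXiv:dg-ga/9603001.

[De] Delorme, P.: *Formules limites et formules asymptotiques pour les multiplicités dans $L^2(G/\Gamma)$.* Duke Math. J. 53, 691–731 (1986).

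[F-L-M] Finis, T., Lapid, E., Müller, W.: *Limit multiplicities for principal congruence subgroups of GL(n) and SL(n).* J. Inst. Math. Jussieu 14, 589–638 (2015); arXiv:1208.2257.

[F] Fried, D.: *Torsion and closed geodesics on complex hyperbolic manifolds.* Invent. Math. 91, 31–51 (1988).

[G-S] Griffiths, P., Schmid, W.: *Locally homogeneous complex manifolds.* Acta Math. 123, 253–302 (1969).

[H-P-R] Huang, J.-S., Pandžić, P., Renard, D.: *Dirac operators and Lie algebra cohomology.* Represent. Theory 10, 299–313 (2006).

[Ka-K] Kaiser, C., Köhler, K.: *A fixed point formula of Lefschetz type in Arakelov geometry III.* Invent. Math. 147, 633–669 (2002).

[K-W] Köhler, K., Weingart, G.: *Quaternionic analytic torsion.* Adv. Math. 178, 375–395 (2003).

[Ko] Kostant, B.: *Lie algebra cohomology and the generalized Borel–Weil theorem.* Ann. of Math. 74, 329–387 (1961).

[M-S] Moscovici, H., Stanton, R. J.: *Holomorphic torsion and geometric zeta functions for certain Hermitian locally symmetric manifolds.* With an appendix by J. Frahm. arXiv:1802.08886.

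[P] Parthasarathy, R.: *Dirac operator and the discrete series.* Ann. of Math. 96, 1–30 (1972).

[R-S] Ray, D. B., Singer, I. M.: *Analytic torsion for complex manifolds.* Ann. of Math. 98, 154–177 (1973).

[SR] Salamanca-Riba, S.: *On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case.* Duke Math. J. 96, 521–546 (1999).

[Sh] Shen, S.: *Analytic torsion, dynamical zeta functions, and the Fried conjecture.* Anal. PDE 11, 1–74 (2018).

[V-Z] Vogan, D., Zuckerman, G.: *Unitary representations with non-zero cohomology.* Compositio Math. 53, 51–90 (1984).

[W] Wallach, N.: *Real reductive groups II.* Academic Press (1992).
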